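# A short proof of the Nash inequality for Dirichlet diffusions, with the optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhang proved a Nash inequality for the multivariate Dirichlet diffusion and the Fleming–Viot process, together with lower bounds on the exponent. We give a short, self-contained proof of their whole theorem. It uses one estimate on an interval and the ordinary Poincaré inequality on convex sets. The same argument determines the optimal exponent for all values of the parameters.

## 1. Results

Fix $N\ge2$ and $\alpha_0,\dots,\alpha_N>0$. Let
$$\Delta=\{x\in[0,1]^N:\ x_1+\dots+x_N\le1\},\qquad x_0=1-x_1-\dots-x_N .$$
The index $i$ always runs over $1,\dots,N$. Unless stated otherwise, $j$ and $k$ run over $0,\dots,N$. Our index $0$ is the index $N+1$ of [WZ].

Let $\mu$ be the Dirichlet distribution, the probability measure on $\Delta$ with density proportional to $\prod_j x_j^{\alpha_j-1}$. For $f\in C^1(\Delta)$ put
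$$\Gamma(f)=x_0\sum_i x_i(\partial_if)^2,\qquad \Gamma_{FV}(f)=\sum_i x_i(\partial_if)^2-\Big(\sum_i x_i\partial_if\Big)^2 .$$
The closures of $\mathcal E(f)=\mu(\Gamma(f))$ and $\mathcal E_{FV}(f)=\mu(\Gamma_{FV}(f))$ are the Dirichlet forms of the multivariate Dirichlet diffusion and the Fleming–Viot process.

For $p>0$, we say that such a form $\mathcal F$ satisfies $\mathrm{Nash}(p)$ if, for some constant $C$,
$$\mu(f^2)\le C\,\mathcal F(f)^{\frac p{p+1}}\,\mu(|f|)^{\frac2{p+1}}\qquad\text{for all } f\in\mathcal D(\mathcal F)\text{ with }\mu(f)=0 .$$
By approximation it suffices to consider $f\in C^1(\Delta)$, and we do so throughout.

The best previous result we know for $\mathcal E$ is the following.

**Theorem A** (Wang–Zhang [WZ, Theorem 1.1]).

1. *Both $\mathcal E$ and $\mathcal E_{FV}$ satisfy $\mathrm{Nash}(P)$, where $P=\sum_i \big(1\vee 2\alpha_i\big)+(\alpha_0-1)^+$.*
2. *If $\mathcal E$ satisfies $\mathrm{Nash}(p)$, then*
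$$p\ge\max\Big\{\max_k\sum_{j\ne k}\alpha_j,\ \ \alpha_0+\max_{k\ge1}\sum_{j\ne0,k}(1\vee\alpha_j)\Big\}.$$
3. *If $\mathcal E_{FV}$ satisfies $\mathrm{Nash}(p)$, then*
$$p\ge\max\Big\{\sum_i\alpha_i,\ \ \frac{\alpha_0}2+\frac12\max_{k\ge1}\sum_{j\ne0,k}(1\vee\alpha_j)\Big\}.$$

These bounds for $\mathcal E$ match when $\max_i\alpha_i\le\frac12$ and $\alpha_0\ge1$, but in general they leave a gap. We prove the following sharp statement, and deduce Theorem A from it in Section 6.

**Theorem B.** *Put $b_j=\alpha_j\vee\frac12$ and*
$$p_k=\alpha_0+2\sum_{j\ne0,k}b_j\quad(1\le k\le N),\qquad q_k=\sum_{j\ne k}b_j\quad(0\le k\le N).$$

*(a) $\mathcal E$ satisfies $\mathrm{Nash}(p)$ if and only if $p\ge\max_{1\le k\le N}p_k$.*

*(b) $\mathcal E_{FV}$ satisfies $\mathrm{Nash}(p)$ if and only if $p\ge\max_{0\le k\le N}q_k$.*

### What is new

The main contribution is the proof. The proof of Theorem A(1) in [WZ], the only earlier one we know, combines:

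- an abstract localization theorem;
- a Cheeger-type eigenvalue estimate;
- an isoperimetric criterion for super Poincaré inequalities;
- tensorization through heat kernel bounds, followed by a change of density;
- the spectral gap theorem of Feng, Miclo and Wang [FMW].

Parts (2) and (3) are proved there with several separate test functions.

We use none of these tools. As in [WZ], we separate a boundary layer from the interior. The difference is that we remove a layer along *every* face, of thickness $t$ along $\{x_0=0\}$ and $tx_0$ along $\{x_i=0\}$. One calculus estimate controls all the layers. What remains is covered by cubes on which all weights are constant up to bounded factors, so the unweighted Poincaré inequality applies. The cube of least measure determines the exponent, and a bump function on that cube proves optimality.

Theorem B(a) also appears to be new. For the uniform distribution, for example, Theorem A places the optimal exponent in $[N,2N]$, and its value is $2N-1$.

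Theorem B(b) is not claimed as new. It can be read off from the Gaussian heat kernel bounds of Kerkyacharian, Petrushev and Xu [KPX], which were sharpened in [NSS] and [H]; see also [EM]. Those bounds concern the larger form $\mathcal E_{FV}$ and do not give (a).

The general techniques we use are classical. Deriving a Nash inequality from local Poincaré inequalities and volume bounds is a standard method (see [SC]). Square-root coordinates on the simplex are used in [EM] and [KPX], and estimate (3) below is of Hardy type.

We write $\lesssim$, $\gtrsim$ and $\asymp$ for comparisons whose constants depend only on $N$ and $\alpha$.

## 2. Two standard facts

**Poincaré inequality.** Let $D\subset\mathbb R^N$ be bounded and convex with nonempty interior. Let $g\in C^1(\overline D)$ have Lebesgue mean $g_D$. Then
$$\int_D(g-g_D)^2\le 2^{N-1}(\operatorname{diam}D)^2\int_D|\nabla g|^2. \tag{1}$$
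Indeed, the left side equals $\frac1{2|D|}\iint(g(u)-g(v))^2\,du\,dv$, and
$$(g(u)-g(v))^2\le(\operatorname{diam}D)^2\int_0^1|\nabla g((1-s)u+sv)|^2\,ds .$$
For each $s$, integrate first in whichever of $u,v$ has coefficient at least $\frac12$. That integral of $|\nabla g|^2$ is at most $2^N\int_D|\nabla g|^2$, which gives (1).

**Symmetry of $\mathcal E_{FV}$.** Set $\partial_0f=0$. Since $\sum_jx_j=1$, the usual identity for a variance gives
$$\Gamma_{FV}(f)=\sum_{j<k}x_jx_k(\partial_jf-\partial_kf)^2 .$$
In the coordinates $(x_0,\dots,x_N)$, the operator $\partial_j-\partial_k$ is the derivative in the direction $e_j-e_k$. Hence $\mu$ and $\mathcal E_{FV}$ are unchanged when the $x_j$ and the $\alpha_j$ are permuted together.

The terms with $j=0$ add up to $\Gamma(f)$. Together with the definition of $\Gamma_{FV}$, this shows that in the interior of $\Delta$
$$\Gamma(f)\le\Gamma_{FV}(f)\le\Gamma(f)/x_0. \tag{2}$$

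## 3. The boundary layer

From now on $0<t\le\frac1{2N}$. Define
$$K_t=\{x\in\Delta:\ x_0\ge t,\ \ x_i\ge tx_0\text{ for all }i\}.$$
This is a compact convex set with nonempty interior, and every $x_j$ is at least $t^2$ on it.

**Lemma 1.** *For each $\eta>0$ there are $C_\eta,t_\eta>0$ such that, for all $f$ and all $t\le t_\eta$,*
$$\int_{\Delta\setminus K_t}f^2\,d\mu\le\eta\,\mu(f^2)+C_\eta\,t\,\mathcal E(f).$$

*Proof.* Let $\nu$ be the $\mathrm{Beta}(a,b)$ distribution, let $g\in C^1[0,1]$, and let $t\le T\le\frac14$. We first show, with constants depending on $a$ and $b$, that
$$\int_0^tg^2\,d\nu\lesssim (t/T)^a\,\nu(g^2)+T\int_0^1s(1-s)g'(s)^2\,d\nu(s). \tag{3}$$
On $(0,\frac12]$ the density of $\nu$ is comparable to $s^{a-1}$. So $\nu[T,2T]\asymp T^a$, and some $z\in[T,2T]$ has $g(z)^2\lesssim T^{-a}\nu(g^2)$. For $s\le t$, Cauchy–Schwarz gives
$$g(s)^2\le2g(z)^2+4T\int_s^{2T}g'(r)^2\,dr .$$
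Multiply by $s^{a-1}$ and integrate over $(0,t)$. By Fubini, the right side contributes at most
$$\frac{2t^a}{a}\,g(z)^2+\frac{4T}a\int_0^{2T}r^ag'(r)^2\,dr .$$
This proves (3).

Now put $s_0=x_0$ and $s_i=x_i/(x_0+x_i)$. Up to a null set, $\Delta\setminus K_t$ is covered by the sets $\{s_j<t\}$. For each $j$ we cut $\Delta$ into segments parametrized by $s=s_j\in[0,1]$, and let $g$ be the restriction of $f$ to a segment.

- For $j=i\ge1$, fix all coordinates except $x_0$ and $x_i$. Then $(x_i,x_0)=(ms,m(1-s))$ with $m$ fixed. The conditional law of $s$ under $\mu$ is $\mathrm{Beta}(\alpha_i,\alpha_0)$, and
$$s(1-s)g'(s)^2=x_0x_i(\partial_if)^2\le\Gamma(f).$$
- For $j=0$, write $x_i=(1-s)\theta_i$ with $\sum_i\theta_i=1$, and fix $\theta$. The Jacobian is $(1-s)^{N-1}$, so the conditional law of $s$ is $\mathrm{Beta}(\alpha_0,\sum_i\alpha_i)$. By Cauchy–Schwarz,
$$s(1-s)g'(s)^2=s(1-s)\Big(\sum_i\theta_i\partial_if\Big)^2\le s(1-s)\sum_i\theta_i(\partial_if)^2=\Gamma(f).$$

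Apply (3) on each segment, integrate over the segments, and sum over $j$:
$$\int_{\Delta\setminus K_t}f^2\,d\mu\lesssim\sum_j(t/T)^{\alpha_j}\,\mu(f^2)+T\,\mathcal E(f).$$
Take $T=Mt$ with $M=M(\eta)$ large. This is allowed for $t\le1/(4M)$, and the lemma follows. ∎

## 4. The interior

Give a point $y\in\Delta$ the coordinates $u_i=\sqrt{y_i}$, $1\le i\le N$. In these coordinates
$$d\mu=c\,y_0^{\alpha_0-1}\prod_iy_i^{\alpha_i-1/2}\,du,\qquad\Gamma(f)=\tfrac14\,y_0\,|\nabla_uf|^2 .$$
For $x\in K_t$, let $Q=Q_t(x)$ be the half-open dyadic cube in $u$-space that contains $(\sqrt{x_1},\dots,\sqrt{x_N})$ and whose side $\ell$ satisfies
$$\frac{\sqrt{tx_0}}{12N}<\ell\le\frac{\sqrt{tx_0}}{6N}.$$
The inequalities defining $K_t$ say that $\sqrt{tx_0}\le x_0$ and $\sqrt{tx_0}\le\sqrt{x_i}$. Hence, for $u\in\overline Q$ and $y_i=u_i^2$,
$$|u_i-\sqrt{x_i}|\le\ell\le\tfrac12\sqrt{x_i},\qquad|y_0-x_0|\le\sum_i|u_i^2-x_i|\le3N\ell\le\tfrac12x_0 .$$
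So we may regard $\overline Q$ as a subset of the interior of $\Delta$, and $y_j\asymp x_j$ on it for every $j$. Therefore, on $Q$,
$$d\mu\asymp V_t(x)\,\frac{du}{\ell^N},\qquad t\,\Gamma(f)\asymp\ell^2|\nabla_uf|^2, \tag{4}$$
where
$$V_t(x)=t^{N/2}\,x_0^{\alpha_0-1+N/2}\prod_ix_i^{\alpha_i-1/2}.$$
In particular $\mu(Q)\asymp V_t(x)$.

The exponents in Theorem B come from minimizing this monomial. The sets $A_k=\{x\in\Delta:x_k\ge\frac1{N+1}\}$, $0\le k\le N$, cover $\Delta$. Put $p_0=q_0=\sum_ib_i$. Since $N\ge2$, we have $p_0\le p_k$ when $k\ge1$ is chosen with $b_k=\min_ib_i$. So including $p_0$ does not change $\max_kp_k$.

**Lemma 2.** *For $0\le k\le N$ we have $\min_{K_t\cap A_k}V_t\asymp t^{p_k}$.*

*Proof.* On $K_t\cap A_0$ we have $x_0\asymp1$ and $t\lesssim x_i\le1$. Hence
$$V_t(x)\gtrsim t^{N/2}\prod_it^{(\alpha_i-1/2)^+}=t^{p_0}.$$
To attain this order, take $x_i=t$ if $\alpha_i>\frac12$ and $x_i=\frac1{2N}$ otherwise. Then $x_0\ge\frac12$, and $x\in K_t\cap A_0$.

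For $k\ge1$, on $K_t\cap A_k$ we have $x_k\asymp1$, $x_0\ge t$ and $t^2\le x_i\le1$. Since $\alpha_0-1+N/2>0$,
$$V_t(x)\gtrsim t^{\alpha_0+N-1}\prod_{i\ne k}t^{(2\alpha_i-1)^+}=t^{p_k}.$$
To attain this order, take $x_0=t$. For $i\ne k$ take $x_i=t^2$ if $\alpha_i>\frac12$ and $x_i=\frac1{2N}$ otherwise. Then $x_k\ge\frac12$, and $x\in K_t\cap A_k$. ∎

**Lemma 3.** *For $0\le k\le N$ and all $f$,*
$$\int_{K_t\cap A_k}f^2\,d\mu\lesssim t\,\mathcal E(f)+t^{-p_k}\mu(|f|)^2 .$$

*Proof.* Let $Q=Q_t(x)$ with $x\in K_t\cap A_k$. By (1),
$$\int_Qf^2\,\frac{du}{\ell^N}\lesssim\int_Q\ell^2|\nabla_uf|^2\,\frac{du}{\ell^N}+\Big(\int_Q|f|\,\frac{du}{\ell^N}\Big)^2 .$$
Multiply by $V_t(x)$, and use (4) and Lemma 2:
$$\int_Qf^2\,d\mu\lesssim t\int_Q\Gamma(f)\,d\mu+t^{-p_k}\Big(\int_Q|f|\,d\mu\Big)^2 .$$
These cubes are dyadic and have side less than $1$. The maximal ones among them are therefore disjoint and cover $K_t\cap A_k$. Sum over the maximal cubes, using $\sum a_Q^2\le(\sum a_Q)^2$ for $a_Q\ge0$. ∎

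## 5. Proof of Theorem B

**Spectral gap.** Fix one value of $t$ for which Lemma 1 holds with $\eta=\frac12$. Let $m$ be the mean of $f$ over $K_t$ with respect to $dx$. Lemma 1 applied to $f-m$ gives
$$\mu((f-m)^2)\lesssim\int_{K_t}(f-m)^2\,d\mu+\mathcal E(f).$$
On this fixed convex set, $d\mu\asymp dx$ and $\Gamma(f)\asymp|\nabla_xf|^2$. By (1), the integral on the right is $\lesssim\mathcal E(f)$. Thus
$$\mu(f^2)\le\mu((f-m)^2)\lesssim\mathcal E(f)\le\mathcal E_{FV}(f)\qquad\text{whenever }\mu(f)=0. \tag{5}$$

**Sufficiency.** Combine Lemma 3 with Lemma 1 for $\eta=\frac1{2(N+1)}$. For all $f$ and all small $t$,
$$\int_{A_k}f^2\,d\mu\le\frac{\mu(f^2)}{2(N+1)}+C\big(t\,\mathcal E(f)+t^{-p_k}\mu(|f|)^2\big). \tag{6}$$
By (2), the case $k=0$ remains true with $\mathcal E_{FV}$ in place of $\mathcal E$. Recall that $p_0=q_0$. By the symmetry of $\mathcal E_{FV}$, (6) then holds for every $k$ with $(\mathcal E_{FV},q_k)$ in place of $(\mathcal E,p_k)$.

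Now let either $\mathcal F=\mathcal E$ and $p\ge\max_kp_k$, or $\mathcal F=\mathcal E_{FV}$ and $p\ge\max_kq_k$. Sum over $k$ and absorb $\frac12\mu(f^2)$ on the left. This gives constants $C_1,t_1>0$ such that
$$\mu(f^2)\le C_1\big(t\,\mathcal F(f)+t^{-p}\mu(|f|)^2\big),\qquad0<t\le t_1 .$$
Given $f\ne0$ with $\mu(f)=0$, take $t=\delta\,\mu(f^2)/\mathcal F(f)$. By (5), we can fix $\delta>0$, independently of $f$, so that $t\le t_1$ and $C_1\delta\le\frac12$. Then
$$\mu(f^2)^{p+1}\le2C_1\delta^{-p}\,\mathcal F(f)^p\,\mu(|f|)^2,$$
which is $\mathrm{Nash}(p)$.

**Necessity.** Fix a nonzero $\phi\in C_c^\infty((0,1)^N)$. Given $x\in K_t$, translate and rescale $\phi$ to the cube $Q=Q_t(x)$, and extend it by zero. This gives a function $\psi\in C^1(\Delta)$. Put $f=\psi-\mu(\psi)$ and $V=V_t(x)$. By (4),
$$\mu(f^2)\gtrsim V\min_{m\in\mathbb R}\int_{[0,1]^N}(\phi-m)^2\gtrsim V,\qquad\mu(|f|)\lesssim V,\qquad\mathcal E(f)\lesssim V/t .$$
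So $\mathrm{Nash}(p)$ for $\mathcal E$ gives $V^{p+1}\le C(V/t)^pV^2$, that is,
$$t^p\le C\,V_t(x),$$
with $C$ independent of $t$ and $x$. Minimize over $x\in K_t\cap A_k$ and let $t\to0$. By Lemma 2, $p\ge p_k$ for every $k$.

If $x\in K_t\cap A_0$, then $y_0\asymp1$ on $Q$, so (2) also gives $\mathcal E_{FV}(f)\lesssim V/t$. The same argument shows that $\mathrm{Nash}(p)$ for $\mathcal E_{FV}$ forces $p\ge p_0=q_0$. By symmetry, it forces $p\ge q_k$ for every $k$. ∎

## 6. Deduction of Theorem A

By (2), $\mathrm{Nash}(p)$ for $\mathcal E$ implies $\mathrm{Nash}(p)$ for $\mathcal E_{FV}$. Also $b_j\ge\alpha_j$ and $2b_j\ge1\vee\alpha_j$.

1. For $k\ge1$ we have $P-p_k=2b_k-\min(1,\alpha_0)\ge0$. So $\mathcal E$ satisfies $\mathrm{Nash}(P)$, and hence so does $\mathcal E_{FV}$.

2. If $\mathcal E$ satisfies $\mathrm{Nash}(p)$, both parts of Theorem B apply. They give
$$p\ge q_k\ge\sum_{j\ne k}\alpha_j\quad(k\ge0),\qquad p\ge p_k\ge\alpha_0+\sum_{j\ne0,k}(1\vee\alpha_j)\quad(k\ge1).$$

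3. If $\mathcal E_{FV}$ satisfies $\mathrm{Nash}(p)$, then Theorem B(b) gives
$$p\ge q_0\ge\sum_i\alpha_i,\qquad p\ge q_k\ge\frac{\alpha_0}2+\frac12\sum_{j\ne0,k}(1\vee\alpha_j)\quad(k\ge1).$$

This proves Theorem A. ∎

The formula for $P-p_k$ also shows that the Wang–Zhang exponent $P$ is optimal for $\mathcal E$ exactly when $\alpha_0\ge1$ and $\min_i\alpha_i\le\frac12$.
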